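\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb{R}}
\def\loc{\mathrm{loc}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Lipschitz regularity for obstacle problems with $p,q$-growth]
{A short proof of Lipschitz regularity for obstacle problems with $p,q$-growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Caselli, Eleuteri and Passarelli di Napoli on the local Lipschitz continuity of the minimizers of $\int_\Omega F(x,Dz)\,dx$ under the constraint $z\ge\psi$. The integrand has $(p,q)$-growth and $W^{1,r}$ dependence on $x$, with $q/p<1+1/n-1/r$. We continue $F$ quadratically beyond a gradient level that blows up at the boundary of a ball, and we show that the minimizer of this single auxiliary problem never reaches that level. It therefore coincides with the given solution. No linearization, sequence of approximating problems or earlier regularity theorem is needed, and the obstacle only has to be locally Lipschitz continuous.
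\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with interior gradient bounds for the obstacle problem
\begin{equation}\label{obst}
\min\left\{\int_\Omega F(x,Dz)\,dx:\ z\in\mathcal K_\psi(\Omega)\right\}.
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is open and bounded, $u_0,\psi\in W^{1,p}(\Omega)$, and
\[
\mathcal K_\psi(\Omega)=\big\{z\in u_0+W^{1,p}_0(\Omega):\ z\ge\psi\ \text{a.e. in }\Omega\big\}.
\]
By a \emph{solution} we mean a function $u\in\mathcal K_\psi(\Omega)$ with $F(x,Du)\in L^1_\loc(\Omega)$ such that $\int_BF(x,Du)\,dx\le\int_BF(x,Dz)\,dx$ for every ball $B\Subset\Omega$ and every $z\in u+W^{1,p}_0(B)$ with $z\ge\psi$. This includes all minimizers of finite energy.

The integrand is a Carath\'eodory function of the form $F(x,\xi)=f(x,|\xi|)$. It is of class $\mathcal C^2$ in $\xi$, the map $x\mapsto F_\xi(x,\xi)$ is weakly differentiable for every $\xi$, and
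\begin{gather}
\nu_0(1+|\xi|^2)^{\frac p2}\le F(x,\xi)\le L_0(1+|\xi|^2)^{\frac q2},\tag{F1}\\
\nu(1+|\xi|^2)^{\frac{p-2}2}|\zeta|^2\le\langle F_{\xi\xi}(x,\xi)\zeta,\zeta\rangle\le L(1+|\xi|^2)^{\frac{q-2}2}|\zeta|^2,\tag{F2}\\
|F_{x\xi}(x,\xi)|\le h(x)(1+|\xi|^2)^{\frac{q-1}2}\tag{F3}
\end{gather}
for a.e.\ $x\in\Omega$ and all $\xi,\zeta\in\R^n$, with $0\le\nu_0\le L_0$ and $0<\nu\le L$. We suppose that
\begin{equation}\label{gap}
h\in L^r_\loc(\Omega),\qquad r>n,\qquad 2\le p\le q<p\left(1+\frac1n-\frac1r\right),
\end{equation}
and we set
\[
\delta=\frac1n-\frac1r,\qquad \kappa=p\delta-(q-p),\qquad \sigma=\frac{p\delta}{\kappa}.
\]
The upper bound on $q$ says exactly that $\kappa>0$. Note that $\sigma\ge1$.

Regularity under $(p,q)$-growth goes back to Marcellini \cite{M89,M91}, and condition \eqref{gap} was introduced for unconstrained problems by Eleuteri, Marcellini and Mascolo \cite{EMM}. For obstacle problems with non standard growth, gradient bounds in the autonomous case are contained in \cite{FM,BFM}. Under (F1)--(F3) and \eqref{gap}, Caselli, Eleuteri and Passarelli di Napoli \cite[Theorem 1.2]{CEP} proved that solutions are locally Lipschitz continuous if $\psi\in W^{2,\chi}_\loc(\Omega)$, $\chi=\max\{r,2q-p\}$.

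Their proof uses Gavioli's higher differentiability theorem \cite{G} to turn the variational inequality into an equation with right hand side in $L^r$. An a priori estimate for Lipschitz solutions then follows from Moser's iteration and two absorption arguments. It is transferred to $u$ through the approximation of \cite{CGM} and an extension of the Lipschitz theorem of Benassi and Caselli \cite{BC} for standard growth.

Later, De Filippis and Mingione \cite{DM} reached borderline conditions on $D^2\psi$ by nonlinear potential methods, and Bertazzoni and Ricc\`o \cite{BR} treated non radial integrands by means of the relaxed functional. Very recently, Giova, Grimaldi and Torricelli \cite{GGT} showed that a Lipschitz obstacle suffices for autonomous integrands with standard growth, convex and elliptic at infinity. They use penalization, regularization and Moser's iteration. All these proofs combine an estimate for solutions already known to be regular with an approximation procedure.

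Our aim is to give a direct argument, which yields the following

\begin{theorem}\label{main}
Let $u$ be a solution to \eqref{obst} under \textnormal{(F1)--(F3)} and \eqref{gap}. If $\psi\in W^{1,\infty}_\loc(\Omega)$, then $Du\in L^\infty_\loc(\Omega)$ and, for every ball $B_R\Subset\Omega$,
\begin{equation}\label{est}
\begin{split}
\sup_{B_{R/2}}|Du|\le{}& C\|D\psi\|_{L^\infty(B_R)}\\
&+C\Big(1+R^{1-\frac nr}\|h\|_{L^r(B_R)}\Big)^{\frac1\kappa}\left(\fint_{B_R}(1+|Du|)^p\,dx\right)^{\frac\sigma p},
\end{split}
\end{equation}
where $C=C(n,p,q,r,\nu,L)$.
\end{theorem}

Since $W^{2,\chi}_\loc\subset W^{2,r}_\loc\subset W^{1,\infty}_\loc$, this contains the regularity assertion of \cite[Theorem 1.2]{CEP}. In the estimate stated there the obstacle enters only through $D^2\psi$. An elementary argument recovers this feature as well.

\begin{theorem}\label{second}
If, in addition, $\psi\in W^{2,r}_\loc(\Omega)$, then \eqref{est} holds with $R^{1-\frac nr}\|D^2\psi\|_{L^r(B_R)}$ in place of $\|D\psi\|_{L^\infty(B_R)}$. In particular
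\begin{equation}\label{est2}
\sup_{B_{R/2}}|Du|\le\left(\frac{C}{R^{n/p}}\right)^{\sigma}\left(\int_{B_R}(1+|Du|)^p\,dx\right)^{\frac\sigma p},
\end{equation}
where $C$ depends only on $n,p,q,r,\nu,L$, $\operatorname{diam}\Omega$, $\|h\|_{L^r(B_R)}$ and $\|D^2\psi\|_{L^r(B_R)}$.
\end{theorem}

This is the estimate of \cite{CEP}, with a necessary correction to the power of $R$ (see the Appendix).

The proof runs as follows. In the unit ball, we replace $F$ by a smaller integrand $G$, which equals $F$ when $|\xi|\le m(x)=M(1-|x|)^{-1/\kappa}$ and grows quadratically beyond that level. The minimizer $v$ of the new problem satisfies a locally uniformly elliptic variational inequality, so difference quotients can be used without any knowledge of its regularity. Above the Lipschitz constant of $\psi$, the obstacle does not interfere with them. At a height $\mu$ comparable to $m$, the ellipticity ratio is of order $\mu^{q-p}$ and the superlevel sets of $|Dv|$ have measure $O(\mu^{-p})$. De Giorgi's iteration in a ball of radius $\rho$ then works as soon as $\mu^{q-p}\mu^{-p\delta}\rho^{-1}=\mu^{-\kappa}\rho^{-1}$ is small. Our choice of $m$ ensures this at all points at once, and we obtain $|Dv|\le m/2$ in the whole ball. Hence $v$ minimizes the original functional, that is, $v=u$.

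Several ingredients are known. Comparison with translates and modification of the operator for large gradients are classical devices for variational inequalities \cite{HS,KS}. The fact that a Lipschitz obstacle plays no role at gradient levels above $\|D\psi\|_{L^\infty}$ is the basis of \cite{GGT}, where it is applied to the penalized equation. De Giorgi's method (see \cite[Chapter 7]{Giusti}) is applied to the gradient, keeping track of the ellipticity ratio, in \cite{BM,BS,DM}. The exponent $\sigma/p$ also occurs in the unconstrained estimate of \cite{EMMP}. What we add is the choice of a truncation level that blows up at the boundary. It removes the a priori regularity, the absorption over radii and the approximation procedure.

Section 2 fixes the notation and describes the truncated integrands. Section 3 contains the proofs of both theorems.

\section{Preliminary results}

From now on, $c$ and $C$ are positive constants that depend only on $n,p,q,r,\nu,L$ and may change from line to line. Suprema are essential suprema, $\fint$ is the mean value, $a^+=\max\{a,0\}$ and $|\xi|_\infty=\max_j|\xi_j|$. Primes denote derivatives of $f$ in its second variable.

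For a unit vector $e$ and $\tau>0$ let $h_\tau(x)=\int_0^1h(x+\theta\tau e)\,d\theta$. Then $h_\tau\to h$ in $L^2_\loc(\Omega)$ as $\tau\to0$. Integrating (F3) along segments, we get
\begin{equation}\label{F3int}
|F_\xi(x+\tau e,\xi)-F_\xi(x,\xi)|\le\tau h_\tau(x)(1+|\xi|^2)^{\frac{q-1}2}
\end{equation}
for a.e.\ $x$ with $\operatorname{dist}(x,\partial\Omega)>\tau$. This holds first for all $\xi\in\mathbb Q^n$ and then, by continuity, for all $\xi\in\R^n$.

\subsection{Truncation Lemma}
For a number $m\ge1$ we define $F^m(x,\xi)=F(x,\xi)$ if $|\xi|\le m$, and
\[
F^m(x,\xi)=f(x,m)+f'(x,m)(|\xi|-m)+\frac\nu2m^{p-2}(|\xi|-m)^2\qquad\text{if }|\xi|>m.
\]
This function is $\mathcal C^1$ in $\xi$. We have $F^m_\xi=F_\xi$ if $|\xi|\le m$, and
\begin{equation}\label{grad}
F^m_\xi(x,\xi)=F_\xi\Big(x,m\frac{\xi}{|\xi|}\Big)+\nu m^{p-2}(|\xi|-m)\frac\xi{|\xi|}\qquad\text{if }|\xi|\ge m.
\end{equation}
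Its ellipticity is measured by
\[
\lambda_m(\xi)=\min\{1+|\xi|,\,m\}^{p-2}\ge1 .
\]

\begin{lemma}\label{trunc}
For a.e.\ $x$, all $\xi,\zeta\in\R^n$ and all $m\ge1$ we have
\begin{itemize}
\item[(I)] $\langle F^m_\xi(x,\zeta)-F^m_\xi(x,\xi),\zeta-\xi\rangle\ge c\,\lambda_m(\xi)|\zeta-\xi|^2$;
\item[(II)] $|F^m_\xi(x,\zeta)-F^m_\xi(x,\xi)|\le Cm^{q-2}|\zeta-\xi|$;
\item[(III)] $c\,\lambda_m(\xi)|\xi|^2\le F^m(x,\xi)\le F(x,\xi)$;
\item[(IV)] $|F^m_\xi(x+\tau e,\xi)-F^m_\xi(x,\xi)|\le C\tau h_\tau(x)m^{q-1}$, if $\operatorname{dist}(x,\partial\Omega)>\tau$;
\item[(V)] $m\mapsto F^m_\xi(x,\xi)$ is continuous, and $|\partial_mF^m_\xi(x,\xi)|\le Cm^{q-3}|\xi|$ for $m\ne|\xi|$.
\end{itemize}
\end{lemma}

\begin{proof}
At a point with $|\xi|=t>0$, the eigenvalues of $F_{\xi\xi}$ are $f''(x,t)$ and $f'(x,t)/t$, so both obey the bounds in (F2). For $|\xi|=t>m$, the eigenvalues of $F^m_{\xi\xi}$ are
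\[
\nu m^{p-2}\qquad\text{and}\qquad\frac mt\,\frac{f'(x,m)}m+\Big(1-\frac mt\Big)\nu m^{p-2}.
\]
Hence $c\lambda_m(\xi)I\le F^m_{\xi\xi}(x,\xi)\le Cm^{q-2}I$ whenever $|\xi|\neq m$. Integration along the segment from $\xi$ to $\zeta$ gives (II). It also gives (I), because at least half of that segment lies outside the ball $B_{|\xi|/3}(0)$, and there $\lambda_m\ge3^{2-p}\lambda_m(\xi)$.

Since $F^m_\xi(x,0)=0$, (I) implies $\langle F^m_\xi(x,\theta\xi),\xi\rangle\ge c\,\theta^{p-1}\lambda_m(\xi)|\xi|^2$ for $0<\theta<1$. Integrating in $\theta$ and using $F(x,0)\ge0$, we get the lower bound in (III). The upper bound follows from Taylor's formula, as $f''(x,t)\ge\nu m^{p-2}$ for $t\ge m$.

Property (IV) follows from \eqref{F3int} and \eqref{grad}. Finally, $\partial_mF^m_\xi$ vanishes for $m>|\xi|$. For $m<|\xi|$, \eqref{grad} bounds it by $C(m^{q-2}+m^{p-3}|\xi|)\le Cm^{q-3}|\xi|$.
\end{proof}

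\section{The Lipschitz continuity}

Given $B_R(\bar x)\Subset\Omega$, we replace $u$, $\psi$, $F$, $h$ by
\[
R^{-1}u(\bar x+Rx),\qquad R^{-1}\psi(\bar x+Rx),\qquad F(\bar x+Rx,\xi),\qquad Rh(\bar x+Rx).
\]
The assumptions and both versions of \eqref{est} are invariant under this change. It is therefore enough to consider the ball $B=B_1(0)\Subset\Omega$. We write
\[
H=1+\|h\|_{L^r(B)},\qquad\ell=\|D\psi\|_{L^\infty(B)},
\]
and, for a parameter $M\ge1$ and $x\in B$,
\begin{equation}\label{G}
m(x)=M(1-|x|)^{-1/\kappa},\qquad G(x,\xi)=F^{m(x)}(x,\xi).
\end{equation}

\subsection{The truncation level is not reached}

\begin{proposition}\label{key}
There is a constant $C_0=C_0(n,p,q,r,\nu,L)\ge4n$ with the following property. Let $v\in W^{1,2}(B)$, $v\ge\psi$, satisfy
\begin{equation}\label{VI}
\int_B\langle G_\xi(x,Dv),D\varphi\rangle\,dx\ge0
\end{equation}
for all $\varphi\in W^{1,2}(B)$ with compact support such that $v+\varphi\ge\psi$. If
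\[
\int_B\lambda_{m(x)}(Dv)|Dv|^2\,dx\le E\quad\text{and}\quad M\ge\Gamma(E):=C_0\big(1+\ell+(HE^\delta)^{1/\kappa}\big),
\]
then $|Dv|\le m/2$ a.e.\ in $B$.
\end{proposition}

\begin{proof}
Fix $x_0\in B$. In this proof all balls $B_t$ are centered at $x_0$, and no constant $c$, $C$ depends on $C_0$. Set
\[
\rho=\frac{1-|x_0|}4,\qquad\mu=\frac{m(x_0)}{4n}\ge1+\ell,\qquad\lambda(x)=\lambda_{m(x)}(Dv(x)).
\]
In $B_{3\rho}$ we have $\rho\le1-|x|\le7\rho$, and consequently
\begin{gather}
c\mu\le m\le C\mu,\qquad|Dm|\le C\mu/\rho,\label{m}\\
1\le\lambda\le C\mu^{p-2},\qquad\lambda\ge c\mu^{p-2}\ \text{ where }|Dv|\ge\mu.\label{lambda}
\end{gather}

\medskip
{\bf Step 1. The test function.}
Let $k\ge\mu$ and $\rho\le s<t\le2\rho$. Choose $\eta\in C^1_0(B_t)$ with $0\le\eta\le1$, $\eta=1$ on $B_s$ and $|D\eta|\le2/(t-s)$. For $e\in\{\pm e_1,\dots,\pm e_n\}$ and $0<\tau<\rho$ put
\[
w_\tau(x)=\frac{v(x+\tau e)-v(x)}\tau,\qquad\varphi=\eta^2(w_\tau-k)^+.
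\]
The function $\varphi$ is non negative, so it is admissible in \eqref{VI}. The function $-\tau\varphi(\cdot-\tau e)$ is admissible too. Indeed $k\ge\ell$, and so, where $\varphi(x)>0$,
\[
v(x+\tau e)-\tau\varphi(x)\ge v(x)+\tau k\ge\psi(x)+\tau\ell\ge\psi(x+\tau e).
\]
This is the only point of the present proof where the obstacle appears. After a change of variables, the two resulting inequalities combine into
\begin{equation}\label{sub}
\int_{B_t}\langle X_1+X_2,D\varphi\rangle\,dx\le0,
\end{equation}
where
\begin{align*}
\tau X_1&=G_\xi(x+\tau e,Dv(x+\tau e))-G_\xi(x+\tau e,Dv(x)),\\
\tau X_2&=G_\xi(x+\tau e,Dv(x))-G_\xi(x,Dv(x)).
\end{align*}
Taking \eqref{m} into account, we apply (I), (II) of Lemma \ref{trunc} to $X_1$ and (IV), (V) to $X_2$. This gives
\begin{equation}\label{X}
\begin{gathered}
\langle X_1,Dw_\tau\rangle\ge c\lambda|Dw_\tau|^2,\qquad|X_1|\le C\mu^{q-2}|Dw_\tau|,\\
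|X_2|\le C\mu^{q-2}\big(\mu h_\tau+|Dv|/\rho\big).
\end{gathered}
\end{equation}

\medskip
{\bf Step 2. The Caccioppoli inequality.}
Set
\[
S_\tau=B_t\cap\{w_\tau>k\},\qquad T_\tau=\mu h_\tau+\frac{|Dv|+|w_\tau|}{t-s},\qquad z_\tau=\eta(w_\tau-k)^+.
\]
We have $D\varphi=\eta^2Dw_\tau+2\eta(w_\tau-k)D\eta$ in $S_\tau$, and $D\varphi=0$ a.e.\ elsewhere. Since $t-s\le\rho$, \eqref{sub} and \eqref{X} yield
\[
\int_{S_\tau}\lambda\eta^2|Dw_\tau|^2\,dx\le C\mu^{q-2}\int_{S_\tau}\big(\eta|Dw_\tau|\,T_\tau+T_\tau^2\big)\,dx.
\]
We absorb the first term on the right by Young's inequality. As $|Dz_\tau|\le\eta|Dw_\tau|+2T_\tau$ in $S_\tau$ and $\lambda\le C\mu^{q-2}$, we obtain
\begin{equation}\label{cacc}
\int_{B_t}\lambda|Dz_\tau|^2\,dx\le C\mu^{2(q-2)}\int_{S_\tau}\frac{T_\tau^2}\lambda\,dx.
\end{equation}

Now let $\tau\to0$. Then $w_\tau\to D_ev$ and $h_\tau\to h$ in $L^2(B_t)$. Since $\lambda\ge1$, the functions $T_\tau^2/\lambda$ converge in $L^1(B_t)$, and \eqref{cacc} shows that $z_\tau\rightharpoonup z:=\eta(D_ev-k)^+$ weakly in $W^{1,2}_0(B_t)$. Outside the set
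\[
A=A(k,t):=B_t\cap\{|Dv|_\infty\ge k\}
\]
we have $D_ev<k$ in $B_t$. Hence $|S_\tau\setminus A|\to0$, and $z$ and $Dz$ vanish a.e.\ outside $A$. We pass to the limit in \eqref{cacc} by lower semicontinuity, and then use on both sides that $\lambda\ge c\mu^{p-2}$ in $A$, by \eqref{lambda}. The result is
\[
\int_A|Dz|^2\,dx\le C\mu^{2(q-p)}\int_A\Big(\mu^2h^2+\frac{|Dv|^2}{(t-s)^2}\Big)\,dx.
\]
The Sobolev and H\"older inequalities give $\|z\|_{L^2}\le C\|Dz\|_{L^{2n/(n+2)}}\le C|A|^{1/n}\|Dz\|_{L^2}$ for every $n\ge2$. Summing over the $2n$ directions $e$, we conclude that
\begin{equation}\label{level}
\int_{B_s}\big((|Dv|_\infty-k)^+\big)^2dx\le C\mu^{2(q-p)}|A|^{\frac2n}\int_A\Big(\mu^2h^2+\frac{|Dv|^2}{(t-s)^2}\Big)\,dx.
\end{equation}

\medskip
{\bf Step 3. The iteration.}
For $i\ge0$ let
\[
\rho_i=(1+2^{-i})\rho,\quad k_i=(2-2^{-i})\mu,\quad A_i=A(k_i,\rho_i),\quad Y_i=\frac1{\mu^{2}}\int_{A_i}|Dv|^2\,dx.
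\]
Then $|A_i|\le Y_i$, and therefore $|A_i|^{2/n}\le|B|^{2/r}Y_i^{2\delta}$. In $A_{i+1}$ we have $|Dv|\le\sqrt n\,2^{i+2}(|Dv|_\infty-k_i)$. We apply \eqref{level} with $k=k_i$, $s=\rho_{i+1}$, $t=\rho_i$, and use H\"older's inequality for the term with $h$:
\[
Y_{i+1}\le C4^i\mu^{2(q-p)}|A_i|^{\frac2n}\Big(H^2|A_i|^{1-\frac2r}+\frac{4^i}{\rho^2}Y_i\Big)\le K16^iY_i^{1+2\delta},
\]
where $K=CH^2\mu^{2(q-p)}\rho^{-2}$. By \eqref{lambda} we have $Y_0\le C\mu^{-p}E$, and by \eqref{G} we have $\mu^\kappa\rho=cM^\kappa$. Thus
\[
KY_0^{2\delta}\le C\left(\frac{HE^\delta}{\mu^\kappa\rho}\right)^2\le C\left(\frac{HE^\delta}{M^\kappa}\right)^2\le CC_0^{-2\kappa}\le4^{-1/\delta},
\]
once $C_0$ is fixed large enough, independently of $x_0$. It follows by induction that $Y_i\le4^{-i/\delta}Y_0$, since this bound implies $Y_{i+1}\le KY_0^{2\delta}Y_i\le4^{-1/\delta}Y_i$.

Hence $|A_i|\to0$, so that $|Dv|_\infty\le2\mu$ and $|Dv|\le m(x_0)/(2\sqrt n)$ a.e.\ in $B_\rho$. As $m$ is continuous, $|Dv|\le m/2$ a.e.\ in a neighborhood of $x_0$, which was an arbitrary point of $B$.
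\end{proof}

\subsection{Proof of Theorem \ref{main}}
We apply Proposition \ref{key} first to the minimizer of the truncated problem, and then to $u$ itself.

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1. The solution is locally Lipschitz.}
Let $E_1=c^{-1}\int_BF(x,Du)\,dx$, with $c$ as in (III) of Lemma \ref{trunc}, and take $M=\Gamma(E_1)$ in \eqref{G}. The Carath\'eodory function $G$ is convex in $\xi$ and satisfies $c|\xi|^2\le G\le F$. By the direct method, the problem
\[
\min\left\{\int_BG(x,Dz)\,dx:\ z\in u+W^{1,2}_0(B),\ z\ge\psi\right\}
\]
has a solution $v$, and
\begin{equation}\label{energy}
c\int_B\lambda_{m(x)}(Dv)|Dv|^2\,dx\le\int_BG(x,Dv)\,dx\le\int_BG(x,Du)\,dx\le\int_BF(x,Du)\,dx.
\end{equation}
By (II) we have $|G_\xi(x,\xi)|\le Cm(x)^{q-2}|\xi|$, and $m$ is bounded on compact subsets of $B$. For $\varphi$ as in \eqref{VI} we may thus differentiate $\varepsilon\mapsto\int_BG(x,Dv+\varepsilon D\varphi)\,dx$ at $\varepsilon=0^+$, and we find that $v$ satisfies \eqref{VI}. Proposition \ref{key} gives $|Dv|\le m/2$ a.e.\ in $B$.

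Consequently $G(x,Dv)=F(x,Dv)$ and $\lambda_{m(x)}(Dv)\ge|Dv|^{p-2}$. Now \eqref{energy} shows that $Dv\in L^p(B)$, whence $v\in u+W^{1,p}_0(B)$, and that
\[
\int_BF(x,Dv)\,dx\le\int_BF(x,Du)\,dx .
\]
It follows that $v=u$: otherwise, by the strict convexity of $F$, the competitor $(u+v)/2$ would have less energy than $u$. We have proved that
\[
N:=\sup_{x\in B}\,(1-|x|)^{1/\kappa}|Du(x)|<\infty,
\]
and that
\begin{equation}\label{VIu}
\int_B\langle F_\xi(x,Du),D\varphi\rangle\,dx\ge0
\end{equation}
for all $\varphi\in W^{1,2}(B)$ with compact support such that $u+\varphi\ge\psi$.

\medskip
{\bf Step 2. Conclusion.}
Let $E=\int_B(1+|Du|)^p\,dx$ and suppose that $N\ge\Gamma(E)$. This time take $M=N$ in \eqref{G}. Then $|Du|\le m$, so $G_\xi(x,Du)=F_\xi(x,Du)$, and \eqref{VIu} says that $u$ satisfies \eqref{VI}. Moreover $\lambda_{m(x)}(Du)|Du|^2\le(1+|Du|)^p$. Proposition \ref{key} yields $|Du|\le m/2$, that is, $N\le N/2$, which is absurd. Hence $N<\Gamma(E)$. Since $\delta/\kappa=\sigma/p$, we arrive at
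\begin{equation}\label{final}
N\le C(\ell+Q),\qquad Q:=H^{\frac1\kappa}\left(\fint_B(1+|Du|)^p\,dx\right)^{\frac\sigma p}\ge1,
\end{equation}
and this implies \eqref{est}.
\end{proof}

\subsection{Proof of Theorem \ref{second}}
Either the obstacle is not touched, or its slope is controlled by the mean slope of $u$.

\begin{proof}[Proof of Theorem \ref{second}]
By Morrey's inequality, $\psi\in\mathcal C^1(\overline B)$ and
\[
\omega:=\sup_{x,y\in B}|D\psi(x)-D\psi(y)|\le C\|D^2\psi\|_{L^r(B)}.
\]
It is enough to prove that $|Du|\le C(\omega+Q)$ in $B_{1/2}(0)$. By \eqref{final}, $u$ is Lipschitz in $B_{7/8}(0)$ with constant $C_1(\ell+Q)$, where $C_1=C_1(n,p,q,r,\nu,L)\ge1$.

Suppose first that $u>\psi$ in $B'=B_{3/4}(0)$. Then \eqref{VIu} is an equality for $\varphi\in C^\infty_0(B')$ and, as $F_\xi(x,Du)$ is bounded in $B'$, for $\varphi\in W^{1,p}_0(B')$. By convexity, $u$ is an unconstrained minimizer in $B'$. In particular it solves the problem in $B'$ with the constant obstacle $\inf_{B'}u$. Theorem \ref{main}, applied in the balls of radius $1/8$ with center in $B_{1/2}(0)$, gives $|Du|\le CQ$ in $B_{1/2}(0)$.

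Suppose now that $u(y)=\psi(y)$ for some $y\in B'$. Choose a unit vector $e$ with $\langle D\psi(y),e\rangle=|D\psi(y)|$. Then $D_e\psi\ge\ell-2\omega$ in $B$ and, for $\tau=1/16$,
\[
u(y+\tau e)-u(y)\ge\psi(y+\tau e)-\psi(y)\ge\tau(\ell-2\omega).
\]
If $|x-y|<\tau/(4C_1)$, the Lipschitz bound for $u$ then gives
\[
\frac{u(x+\tau e)-u(x)}\tau\ge\ell-2\omega-\frac{\ell+Q}2 .
\]
The mean value of the left hand side over these $x$ is at most $C\int_B|Du|\,dx$, which is at most $CQ$ because $\sigma\ge1$. Hence $\ell\le C(\omega+Q)$, and \eqref{final} completes the proof.
\end{proof}

\section{Appendix}

\subsection{On the power of the radius in \eqref{est2}}
In the arXiv version of \cite{CEP}, estimate \eqref{est2} is printed with $C/R^2$ in place of $C/R^{n/p}$. If $n\le2p$, that form follows from \eqref{est2}, since $R\le\operatorname{diam}\Omega$. If $n>2p$, it cannot hold for small $R$, whatever the value of $\sigma>0$. Indeed, for $F=(1+|\xi|^2)^{p/2}$ and $u=\psi=x_1$ its left hand side equals $1$, while its right hand side is a constant multiple of $R^{\sigma(n/p-2)}$. The same example shows that $n/p$ is the smallest possible power.

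\end{document}
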